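\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\res}{res}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

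\begin{document}

\title[Spectral transform and symplectic potential]{Spectral Transform and Symplectic Potential for Extended Spaces of Meromorphic Higgs Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertola, Korotkin and Sasani expressed the symplectic potential on the extended space of rational matrices through action-angle variables, assuming simple poles and a smooth spectral curve. We prove such a formula for every reductive group, a base curve of any genus, poles of any order and formal type, and spectral curves which may be singular, reducible or non-reduced. It gives Darboux coordinates on the extended phase spaces and on the symplectic reductions of their singular strata. We also solve their problem of finding the potential for the vector of Riemann constants in closed form, and show that for nodal curves a potential need not exist.
\end{abstract}
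\keywords{spectral transform; Higgs field; symplectic potential; Szeg\H{o} kernel; Riemann constants}
\subjclass[2020]{53D30, 14H70}
\maketitle

\section{Introduction}

The spectral transform replaces a Lax matrix by an algebraic curve and a line bundle on it. It linearizes a large class of integrable systems \cite{BBT}, among them Hitchin's system \cite{Hi} and its meromorphic versions \cite{Ma}. The classical results on its symplectic properties compare two 2-forms on a symplectic leaf.

A finer statement was obtained by Bertola, Korotkin and Sasani \cite{BKS}. They work on the extended space introduced in \cite{BK}. Its points are matrix differentials on $\PP^1$,
\[
A=\sum_{j=1}^m \frac{G_jL_jG_j^{-1}}{z-t_j}\,dz,\qquad \sum_{j=1}^m G_jL_jG_j^{-1}=0,
\]
taken together with the diagonalizing matrices $G_j\in{\rm SL}(n)$. Theorem~5.1 of \cite{BKS} is the identity of 1-forms
\begin{equation}\label{old}
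\sum_{j=1}^m\tr L_jG_j^{-1}\delta G_j=\sum_{\alpha=1}^g I_\alpha\,\delta q_\alpha+\sum_{j=1}^m\tr L_jR_j^{-1}\delta R_j .
\end{equation}
Here $I_\alpha$ are the $a$-periods of the eigenvalue differential, $q$ is the parameter of the Szeg\H{o} kernel which gives the eigenvectors, and the diagonal matrices $R_j$ compare $G_j$ with these eigenvectors. The poles are simple, each $L_j$ has distinct eigenvalues, and the spectral curve is smooth and irreducible. In this paper we remove these assumptions, as well as the restrictions on the group and on the base curve.

Let $G$ be a connected complex reductive group with Cartan subalgebra $\ft$, and let $X$ be a compact Riemann surface. On one side of the transform we have a holomorphic family of meromorphic $G$-Higgs fields on $X$, with poles at fixed points $t_1,\dots,t_m$ and a frame at each pole. The parameter space carries a 1-form $\theta$ which generalizes the left-hand side of \eqref{old}.

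On the other side we have the normalized cameral curve $C$, an $N$-sheeted covering of $X$. It carries a $\ft$-valued differential $v$ with $a$-periods $I_\alpha$. We construct a torus bundle on $C$. Its multipliers define vectors $q_\alpha\in\ft$, and the frames define germs of $\ft$-valued functions $\rho_p$ at the points $p$ over the poles.

Our first result (Theorem~\ref{main}) is that on a dense open subset of \emph{every} such family
\begin{equation}\label{new}
\theta=\frac1N\Bigl(\sum_\alpha\la I_\alpha,\delta q_\alpha\ra+\sum_p\res_p\la v,\delta\rho_p\ra\Bigr)+\sum_{j=1}^m\kappa_j .
\end{equation}
The term $\kappa_j$ is an explicit residue which depends only on the germ of the framed field at $t_j$. It vanishes if the frame diagonalizes the polar part, whatever the eigenvalues are, and such frames exist for poles of every formal type. The family may lie entirely over the discriminant, so no kind of spectral curve is excluded. For ${\rm GL}(n)$ we also prove a version in the normalization of the Szeg\H{o} kernel (Theorem~\ref{szego}), of which \eqref{old} is a special case.

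The second result concerns Darboux coordinates. The first term on the right of \eqref{new} equals $\sum_{a=1}^rJ_a\,\delta\phi_a$, where $J_a$ are certain periods and polar coefficients of $v$ and $\phi_a$ are explicit angles. These $2r$ functions are Darboux coordinates on the extended phase space (Corollary~\ref{darboux} and Proposition~\ref{anytype}). Over any $k$-dimensional family of spectral curves, however degenerate, they give $k$ canonical pairs on the symplectic reduction (Theorem~\ref{strata}).

The third result concerns the vector of Riemann constants $K^x$. It was shown in \cite{BKS} that $K^x_\alpha=\partial F^x/\partial I_\alpha$ for some function $F^x$, and its computation for $n>2$ was posed there as an open problem. The answer is
\begin{equation}\label{pot}
F^x=-\frac{g-1}{n}\sum_{k=1}^n\int_x^{x^{(k)}}v+\frac12\oint_\gamma v ,
\end{equation}
where $v=y\,dz$, the points $x^{(k)}$ have the same projection as $x$, and $\gamma$ is an integer cycle specified in Corollary~\ref{rational}. We find the potential over a base of any genus. For singular spectral curves we compute the obstruction to its existence:
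\begin{equation}\label{obstr}
\sum_\alpha\delta I_\alpha\wedge\delta K^x_\alpha=\sum_i\Delta_i\,\delta y_i\wedge\delta z_i ,
\end{equation}
where $(y_i,z_i)$ are the singular points and $\Delta_i$ their delta-invariants. The obstruction can be non-zero already for $3\times3$ matrices with four simple poles.

The proof of \eqref{old} in \cite{BKS} uses variational formulas for the Szeg\H{o} kernel. We instead bring the Higgs field to a block-triangular form. Unlike the diagonal form, it stays regular at branch points and singular points, and \eqref{new} follows from one application of the residue theorem. The origin of these ideas and the related literature are discussed in Remark~\ref{history}.

\section{Framed Higgs fields and their symplectic geometry}

\subsection{The symplectic potential}

Fix a maximal torus $T\subset G$ with Weyl group $W$, and a Borel subgroup $B=TU$. Let $\fn$ be the Lie algebra of $U$, and let $\la\,,\ra$ be a non-degenerate invariant symmetric form on $\fg$. Fix a divisor $D=\sum_{j=1}^md_jt_j$ on $X$, with $m\ge0$ and $d_j\geq1$, and local coordinates $\zeta_j$ centered at $t_j$.

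A \emph{family of Higgs fields} over a connected complex manifold $M$ is a holomorphic $G$-bundle $P$ on $X\times M$ with a holomorphic section $\Phi$ of $\ad P\otimes K_X(D)$. All our constructions are local on $M$. By $\delta$ we denote the differential along $M$, the point of $X$ being kept fixed. The matrix of $\Phi$ in a local section $\sigma$ of $P$ is denoted by $\Phi^\sigma$, so that $\Phi^{\sigma h}=\Ad_h^{-1}\Phi^\sigma$.

\begin{Definition}
A \emph{framing} at $t_j$ is a holomorphic section $s_j$ of $P$ over $\{0<|w|<\epsilon\}\times M$, where $\zeta_j=w^e$ for some $e\ge1$, which is meromorphic along $w=0$. It is \emph{ordinary} if $e=1$ and $s_j$ extends to a section at $w=0$. It is \emph{diagonalizing} if
\begin{equation}\label{diag}
\Phi^{s_j}=\Lambda_j+\mathsf n_j\frac{dw}{w}+O(1)\,dw ,
\end{equation}
where $\Lambda_j$ is a $\ft$-valued polar part and $\mathsf n_j\in\fn$, both depending on the point of $M$.
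\end{Definition}

No condition is imposed on $\Lambda_j$. The term $\mathsf n_j$ allows Jordan blocks in the residue, and $e>1$ allows ramified poles. The residue at $t_j$ of a Puiseux series is its coefficient of $d\zeta_j/\zeta_j$; residues on coverings of $X$ are understood in the same way, using a local coordinate on the covering.

Choose a point $t_0\notin D$, a coordinate $\zeta_0$ centered at $t_0$, and a holomorphic section $s_0$ near it. If $M$ is a polydisc, the Oka--Grauert principle gives a section $s$ of $P$ over $(X\setminus t_0)\times M$. Put $A=\Phi^s$ and $s_j=sG_j$. To any local section $\sigma=s\Psi$ we attach the differential
\[
\Omega[\sigma]=\la A,\delta\Psi\,\Psi^{-1}\ra ,
\]
which takes values in 1-forms on $M$. By the Leibniz rule,
\begin{equation}\label{rule}
\Omega[\sigma h]=\Omega[\sigma]+\la\Phi^\sigma,\delta h\,h^{-1}\ra .
\end{equation}
The \emph{symplectic potential} and its differential are
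\begin{equation}\label{theta}
\theta=\sum_{j=0}^m\res_{t_j}\Omega[s_j]=\sum_{j=0}^m\res_{t_j}\la A,\delta G_jG_j^{-1}\ra,\qquad\omega=\delta\theta .
\end{equation}
By \eqref{rule}, $\theta$ does not depend on $s_0$. Replacing $s$ by $s'$ subtracts the same differential $\Omega[s']$ from all the $\Omega[s_j]$, so $\theta$ does not depend on $s$ by the residue theorem. The same argument with two auxiliary points shows independence of $t_0$. Multiplying a framing by a factor which is constant along $M$ does not change $\theta$ either. For the trivial bundle on $\PP^1$, simple poles and ordinary framings which diagonalize the residues, $\theta$ is the left-hand side of \eqref{old}.

\subsection{The phase space $\Acal$}

For ordinary framings, \eqref{rule} shows that $\theta$ depends only on $s_j$ modulo $\zeta_j^{d_j}$. Let $\mathcal M$ be the moduli space of Higgs fields with such jets of framings; we work with it through local versal families. Formula \eqref{theta} is the Serre pairing of $\Phi$ with the deformation class of the framed bundle in $H^1(X,\ad P(-D))$, so $\theta$ is the Liouville form of $\mathcal M$.

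We use the following standard facts \cite{Hi,BR,Ma,BLP}. At a point without infinitesimal automorphisms (with only the central ones if $D=0$), the space $\mathcal M$ is smooth and $\omega$ is non-degenerate; this comes from the Serre self-duality of the deformation complex $\ad P(-D)\to\ad P\otimes K_X(D)$. The polar parts of $\Phi^{s_j}$ form the moment map for changes of the framings.

The \emph{extended phase space} $\Acal\subset\mathcal M$ is defined by the condition that these polar parts are $\ft$-valued. Let $\Acal^{\rm reg}$ be the open subset on which the coefficient of $\zeta_j^{-d_j}d\zeta_j$ is a regular element of $\ft$ for each $j$. If $D=0$, let $\Acal^{\rm reg}$ be the set of Higgs fields with only central infinitesimal automorphisms.

\begin{Lemma}\label{nondeg}
The space $\Acal^{\rm reg}$ is smooth, and $\omega$ is non-degenerate on it.
\end{Lemma}

\begin{proof}
We may assume $D\ne0$. The invariant polynomials of an infinitesimal automorphism are constant on $X$, and the automorphism vanishes at $D$. Hence it is nilpotent. It commutes with $\Phi$, which is generically regular semisimple, so it is zero. Thus $\mathcal M$ is symplectic along $\Acal^{\rm reg}$.

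The rest is the usual symplectic cross-section argument. The subspace $\Acal$ is cut out by the functions $\sum_j\res_{t_j}\la\Phi^{s_j},a_j\ra$ with $a_j\in\ft^\perp\otimes\C[\zeta_j]/(\zeta_j^{d_j})$. On $\Acal$ their Poisson brackets are $\pm\sum_j\res_{t_j}\la[\Lambda_j,a_j],a_j'\ra$. This pairing is non-degenerate when the leading coefficients of the $\Lambda_j$ are regular, so the constraints define a symplectic submanifold.
\end{proof}

\section{Direct spectral transform}\label{DST}

Consider an arbitrary framed family. Several times below we remove a closed nowhere dense subset of the parameter space. We denote by $M^\circ$ the dense open set of points near which all the constructions can be carried out.

\subsection{The curve $C$ and the differential $v$}

The elements of $\ft\otimes K_{X,z}$ conjugate to the semisimple part of $\Phi(z)$ form a $W$-orbit. Let $N$ be the largest cardinality of this orbit in the family. The points $t_1,\dots,t_m$ and the points where the orbit is smaller will be called \emph{special}. They form a proper analytic subset of $X\times M$. Near a generic point of $M$ this subset is a disjoint union of graphs of holomorphic maps $z_i\colon M\to X$. We choose $t_0$ to be non-special.

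Away from the special points the orbits form an unramified $N$-sheeted covering. We complete it using local coordinates $(z-z_i)^{1/e}$, and obtain a holomorphic family of smooth compact curves $\pi\colon C\to X$, with smooth total space $\mathcal C$. The curve $C$ is the normalization of the reduced cameral curve, and it may be disconnected. The group $W$ acts on $C$, transitively on the sheets. The tautological $\ft$-valued differential $v=y\,dz$ is $W$-equivariant. The function $y$ is locally bounded, hence holomorphic, outside $\pi^{-1}(D)$.

On each component of $C$ we choose a canonical basis of cycles and the corresponding fundamental polygon. The projections of the cycles are kept fixed and avoid $t_0$ and the special points. We denote all these cycles by $a_\alpha,b_\alpha$ and put $I_\alpha=\oint_{a_\alpha}v\in\ft$.

\subsection{The vectors $q_\alpha$}

\begin{Lemma}\label{reduction}
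Near a generic point of $M$, on each component of $\mathcal C$ there are a parabolic subgroup $Q\supset T$ and a holomorphic reduction $P_Q$ of $\pi^*P$ to $Q$ with the following properties. The differential $v$ takes values in the center $\fz\subset\ft$ of the Levi subalgebra of $\fq$. For every local section $\sigma$ of $P_Q$, the differential $\Phi^\sigma-v$ takes values in the nilradical $\fu$ of $\fq$.
\end{Lemma}

\begin{proof}
Over the non-special points the centralizer of $y$ is one and the same Levi subgroup $L$ on the given component. There $\Phi/dz$ is conjugate to $y+\mathsf n$ with $\mathsf n\in\fl$ nilpotent. Since $L$ has finitely many nilpotent orbits, a single element $\mathsf n$ serves outside a proper analytic subset $Z$ of the component.

Conjugating in $L$, we may include $\mathsf n$ in an $\mathfrak{sl}(2)$-triple of $\fl$ whose semisimple element lies in $\ft$ (the zero triple if $\mathsf n=0$). Let $L_{\ge0}$ be the parabolic subgroup of $L$ defined by the non-negative weights of this element. It contains the centralizer of $\mathsf n$ in $L$, and $\mathsf n$ lies in its nilradical \cite[Chapter~3]{CM}. Choose a parabolic subgroup $LU'$ of $G$ with Levi factor $L$, and put $Q=L_{\ge0}U'$. Then $y\in\fz$ and $\mathsf n\in\fu$.

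The frames in which $\Phi/dz$ equals $y+\mathsf n$ differ by elements of the centralizer of $\mathsf n$ in $L$. They therefore determine one point of $\pi^*P/Q$. This point does not depend on the coordinate $z$, because $\mathsf n$ can be rescaled by an element of $T$. We obtain a section of $\pi^*P/Q$ outside $Z$. Its graph is pulled back from a constructible subset of $\fg\times\ft\times G/Q$, so the section is meromorphic.

Since $G/Q$ is projective and $\mathcal C$ is smooth, the indeterminacy locus has codimension at least two. Its image in $M$ is a nowhere dense analytic set, which we remove. We also remove the parameters for which $Z$ contains a whole component of $C$. The set $y+\fu$ is $Q$-invariant, so the last assertion holds outside $Z$, and hence everywhere by continuity.
\end{proof}

Note that on each curve $C$, outside a finite set, the reduction at a point is determined by the values of $\Phi$ and $v$ at that point.

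The group $Q/[Q,Q]$ is a torus with Lie algebra $\fz$. Let $\Lcal=P_Q/[Q,Q]$ be the associated torus bundle, and denote the passage to these quotients by a bar. On each component of $C$ choose a point $x_0$ over $t_0$. The bundle $\Lcal$ amounts to a collection of line bundles, each of which has degree zero after a twist by a multiple of $x_0$. Hence $\Lcal$ has a multivalued section $\psi$, holomorphic outside $x_0$ and meromorphic at $x_0$, such that
\begin{equation}\label{psi}
\psi(x+a_\alpha)=\psi(x),\qquad\psi(x+b_\alpha)=\psi(x)\,e^{-2\pi iq_\alpha},\qquad q_\alpha\in\fz .
\end{equation}
Both $\psi$ and $q_\alpha$ can be chosen holomorphic in the parameters: lift the section of the relative Jacobian to its universal covering, and use that a fiberwise trivial line bundle is trivial locally on $M$. We always take the branch of $\psi$ in the fundamental polygon.

\subsection{The toric variables}

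Let $p\in C$ lie over $t_j$, $j\ge1$, with local coordinate $w_p=\zeta_j^{1/e_p}$. Replacing $e$ by a multiple preserves \eqref{diag}, so we may assume that $w_p=w^{e/e_p}$.

In the frame $s_j$ the reduction $P_Q$ near $p$ is a $G/Q$-valued meromorphic function of $w$ and the parameters. Near a generic point of $M$ it is holomorphic at $w=0$, and its value at $w=0$ stays in one Bruhat cell $Un_pQ/Q$, where $n_p$ normalizes $T$. Put $U_p=n_pU_Q^-n_p^{-1}$, where $U_Q^-$ is the unipotent radical of the parabolic subgroup opposite to $Q$. The map $u\mapsto un_pQ$ identifies $U_p$ with an open subset of $G/Q$, and $U\cap U_p$ with the cell. Therefore $P_Q$ has a unique section of the form
\begin{equation}\label{sigma}
\sigma_p=s_j\,u_p(w)\,n_p,\qquad u_p(w)\in U_p,\quad u_p(0)\in U,
\end{equation}
with $u_p$ holomorphic. Its image in $\Lcal$ is meromorphic at $w=0$ and holomorphic for small $w\ne0$. We can thus write
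\begin{equation}\label{rho}
\bar\sigma_p=\psi\,w^{\nu_p}e^{\rho_p(w)},
\end{equation}
where $\nu_p$ is a constant cocharacter and $\rho_p$ is a holomorphic $\fz$-valued germ. The Taylor coefficients of $\rho_p$ are the toric variables. They play the role of $\log R_j$ in \eqref{old}.

\begin{Remark}
Near a generic point, every family of Higgs fields admits diagonalizing framings. Indeed, take a holomorphic section $\sigma$ of $P_Q$ near a point $p$ over $t_j$, and a cocharacter $\chi$ of $T$ with positive weights on $\fu$. Then $s_j=\sigma w_p^{-l\chi}$ satisfies \eqref{diag} for large $l$.
\end{Remark}

\subsection{Actions and angles}

Because of the $W$-symmetry, the variables just introduced are not independent. Let $\widehat D$ be the polar divisor of $v$ for generic parameters. Consider the space of equivariant differentials
\[
V=H^0\bigl(C,\ft\otimes K_C(\widehat D)\bigr)^W,\qquad r=\dim V .
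\]
By the Riemann--Roch theorem these spaces form a holomorphic vector bundle over the parameter space. An element of $V$ is determined by its $a$-periods and its polar coefficients in the coordinates $w_p$. Among the components of these vectors we can therefore choose $r$ functionals $\ell_1,\dots,\ell_r$ forming a basis of $V^*$. Let $\eta_1,\dots,\eta_r$ be the dual basis of $V$. For $\eta\in V$ put
\begin{equation}\label{angle}
\phi(\eta)=\frac1N\Bigl(\sum_\alpha\Bigl\la\oint_{a_\alpha}\eta,\,q_\alpha\Bigr\ra+\sum_{p\in\pi^{-1}(D)}\res_p\la\eta,\rho_p\ra\Bigr).
\end{equation}
By the residue theorem, this does not change when $\psi$ is multiplied by a factor depending only on the parameters. The \emph{actions} and \emph{angles} are
\[
J_a=\ell_a(v),\qquad\phi_a=\phi(\eta_a),\qquad a=1,\dots,r .
\]
Multiplying an ordinary framing by $1+O(\zeta_j^{d_j})$ changes $\rho_p$ by $O(\zeta_j^{d_j})$, which does not affect \eqref{angle}. Thus the angles are local functions on $\Acal$.

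\section{Variations and summation of residues}

Here we collect two facts about a family of coverings of $X$ whose branch points move holomorphically with constant ramification indices. The operator $\delta$ keeps the projection to $X$ fixed.

\begin{Lemma}\label{var}
If $h$ is a local holomorphic function on the total space of the family, then $\delta h\,dz$ is holomorphic on the covering, including at the ramification points. In the setting of Section~\ref{DST},
\begin{equation}\label{dv}
v=\sum_{a=1}^rJ_a\,\eta_a,\qquad\delta v=\sum_{a=1}^r\delta J_a\,\eta_a .
\end{equation}
\end{Lemma}

\begin{proof}
If $z=z_i+w^e$, the chain rule gives
\begin{equation}\label{chain}
\delta h\,dz=(\delta h)|_{w={\rm const}}\,dz-\delta z_i\,dh ,
\end{equation}
and both terms are holomorphic. Taking $h=y$, we see that $\delta v$ is holomorphic outside $\pi^{-1}(D)$. Since the $t_j$ are fixed, $\delta$ acts termwise on expansions in $w_p$. It also commutes with $W$. Hence $\delta v$ takes values in $V$, and $\ell_a(\delta v)=\delta J_a$.
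\end{proof}

\begin{Lemma}\label{sum}
Let $\Omega$ be a multivalued differential with finitely many isolated singularities in the fundamental polygons, none of them on the boundary. Suppose that
\[
\Omega(x+a_\alpha)=\Omega(x),\qquad\Omega(x+b_\alpha)=\Omega(x)-2\pi i\,\la\eta(x),c_\alpha\ra ,
\]
where $\eta$ is single-valued and the $c_\alpha$ do not depend on $x$. Then the sum of the residues of $\Omega$ in the polygons equals $\sum_\alpha\la\oint_{a_\alpha}\eta,c_\alpha\ra$.
\end{Lemma}

\begin{proof}
Integrate over the boundary. The two sides $b_\alpha^{\pm1}$ cancel, and the two sides $a_\alpha^{\pm1}$ give $\int_{a_\alpha}\bigl(\Omega(x)-\Omega(x+b_\alpha)\bigr)$.
\end{proof}

\section{The symplectic potential in spectral variables}

\begin{Theorem}\label{main}
For any family of framed meromorphic $G$-Higgs fields on $X$, the following identity holds on $M^\circ$:
\begin{equation}\label{mainf}
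\theta-\sum_{j=1}^m\kappa_j=\frac1N\Bigl(\sum_\alpha\la I_\alpha,\delta q_\alpha\ra+\sum_{p\in\pi^{-1}(D)}\res_p\la v,\delta\rho_p\ra\Bigr)=\sum_{a=1}^rJ_a\,\delta\phi_a ,
\end{equation}
where
\[
\kappa_j=-\frac1N\sum_{p\in\pi^{-1}(t_j)}\res_p\la\Phi^{s_j},\delta u_p\,u_p^{-1}\ra .
\]
If $s_j$ is diagonalizing, then $\kappa_j=0$. In particular, on every family with diagonalizing framings, and so on every subvariety of $\Acal$, we have generically
\[
\theta=\sum_{a=1}^rJ_a\,\delta\phi_a,\qquad\omega=\sum_{a=1}^r\delta J_a\wedge\delta\phi_a .
\]
\end{Theorem}

\begin{proof}
We have $\fq=\fz\oplus[\fq,\fq]$. The subspace $\fu$ is orthogonal to $\fq$, and $\fz$ is orthogonal to $[\fq,\fq]$. By Lemma~\ref{reduction}, for a local section $\sigma$ of $P_Q$ and a $Q$-valued function $h$, formula \eqref{rule} therefore becomes
\begin{equation}\label{abel}
\Omega[\sigma h]=\Omega[\sigma]+\la v,\delta\log\bar h\ra .
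\end{equation}
Thus $\Omega[\sigma]$ depends only on $\bar\sigma$. We define a multivalued differential $\Omega_\psi$ on $C$ by putting $\Omega_\psi=\Omega[\sigma]$ for any local section with $\bar\sigma=\psi$. We compute the sum of its residues in two ways.

\smallskip
\noindent\textbf{Contribution of branch points and singular points.}
Let $p$ be any point of $C$ which does not lie over $t_0,\dots,t_m$. Near $p$ we can lift $\psi$ to a section $\sigma=s\Psi$ of $P_Q$, where $\Psi$ is a holomorphic $G$-valued function on $\mathcal C$. Since $A/dz$ is holomorphic, Lemma~\ref{var} shows that $\Omega_\psi=\la A,\delta\Psi\,\Psi^{-1}\ra$ is holomorphic at $p$.

\smallskip
\noindent\textbf{Contribution of $t_0$.}
Near a point $p$ over $t_0$, take a section $\sigma=s_0h$ of $P_Q$ with $h$ holomorphic. Then $\bar\sigma=\psi\,\zeta_0^{\nu}e^{\rho}$ with $\nu$ constant and $\rho$ holomorphic. Both $\Phi^{s_0}$ and $v$ are holomorphic at $p$. By \eqref{rule} and \eqref{abel}, so is $\Omega_\psi-\Omega[s_0]$. The points over $t_0$ thus contribute $N\res_{t_0}\Omega[s_0]$.

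\smallskip
\noindent\textbf{Contribution of the poles.}
Let $p$ lie over $t_j$, $j\ge1$. Computing $\Omega[\sigma_p]$ from \eqref{rho} and from \eqref{sigma}, we find
\[
\Omega_\psi+\la v,\delta\rho_p\ra=\Omega[s_j]+\la\Phi^{s_j},\delta u_p\,u_p^{-1}\ra .
\]
We have $\res_p\Omega[s_j]=e_p\res_{t_j}\Omega[s_j]$, and the indices $e_p$ over $t_j$ add up to $N$. Hence the points over $t_j$ contribute
\[
N\res_{t_j}\Omega[s_j]-N\kappa_j-\sum_{p\in\pi^{-1}(t_j)}\res_p\la v,\delta\rho_p\ra .
\]

\noindent\textbf{Contribution of the cycles.}
By \eqref{psi} and \eqref{abel}, Lemma~\ref{sum} applies to $\Omega_\psi$ with $\eta=v$ and $c_\alpha=\delta q_\alpha$. The sum of all the residues is therefore $\sum_\alpha\la I_\alpha,\delta q_\alpha\ra$. This proves the first equality in \eqref{mainf}.

\smallskip
By \eqref{angle}, the middle expression in \eqref{mainf} is $\delta(\phi(v))-\phi(\delta v)$. By \eqref{dv}, this equals
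\[
\delta\Bigl(\sum_aJ_a\phi_a\Bigr)-\sum_a\phi_a\,\delta J_a=\sum_aJ_a\,\delta\phi_a .
\]

Finally, assume \eqref{diag}. The function $\delta u_p\,u_p^{-1}$ is holomorphic in $w$, so only the first two terms of \eqref{diag} enter $\kappa_j$. Its values lie in a sum of root spaces, so it is orthogonal to $\Lambda_j$. Its value at $w=0$ lies in $\fn$ by \eqref{sigma}, so it is orthogonal to $\mathsf n_j$. Hence $\kappa_j=0$.
\end{proof}

For $G={\rm GL}(n)$ with the trace form one can work on the $n$-sheeted spectral covering and keep the variables of \cite{BKS}. Let $\pi\colon\Sigma\to X$ be a holomorphic family of smooth connected $n$-sheeted coverings of genus $g$, whose ramification indices over each $t_j$ are constant. Let $v$ be a holomorphic section of $\pi^*(K_X(D))$, with $a$-periods $I_\alpha$, and let $q\colon M\to\C^g$ be holomorphic. Denote by $L_q$ the line bundle whose sections have the multipliers \eqref{psi}. Choose spin structures and define a vector bundle $E$ on $X$ by
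\[
E^*=\pi_*\bigl(L_q\otimes K_\Sigma^{1/2}\bigr)\otimes K_X^{-1/2}.
\]
Let $\psi_1,\dots,\psi_n$ be a basis of $E^*$ over $X\setminus t_0$. Away from the ramification points $d\pi$ identifies $K_\Sigma^{1/2}$ with $\pi^*K_X^{1/2}$ up to sign. Denoting by $z^{(k)}$ the points over $z$, we can therefore put
\[
\Psi_{ak}(z)=\psi_a\bigl(z^{(k)}\bigr),\qquad Y=\operatorname{diag}\bigl(v(z^{(1)}),\dots,v(z^{(n)})\bigr),\qquad A=\Psi Y\Psi^{-1}.
\]
Then $A$ is the matrix of the Higgs field on $E$ defined by multiplication by $v$. As framings we take $G_j=\Psi R_j$, where $R_j$ are invertible diagonal germs, meromorphic in a root of $\zeta_j$.

\begin{Theorem}\label{szego}
For this family, on the whole of $M$,
\[
\theta=\sum_{\alpha=1}^gI_\alpha\,\delta q_\alpha+\sum_{j=1}^m\res_{t_j}\tr\bigl(YR_j^{-1}\delta R_j\bigr).
\]
\end{Theorem}

\begin{proof}
Both sides are holomorphic. We may therefore assume that the branch points move holomorphically with constant indices and avoid $t_0$. The matrix $G_0^{-1}\Psi$ is holomorphic and invertible at $t_0$, so \eqref{rule} gives
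\[
\theta=\sum_{j=0}^m\res_{t_j}\tr\bigl(Y\Psi^{-1}\delta\Psi\bigr)+\sum_{j=1}^m\res_{t_j}\tr\bigl(YR_j^{-1}\delta R_j\bigr).
\]
The $k$th diagonal entry of $Y\Psi^{-1}\delta\Psi$ is unchanged when the other columns of $\Psi$ are permuted or rescaled. It is therefore the value at $z^{(k)}$ of a multivalued differential on $\Sigma$. Lemma~\ref{sum} applies to this differential with $\eta=v$ and $c_\alpha=\delta q_\alpha$. It remains to show that $\tr(Y\Psi^{-1}\delta\Psi)$ has no residue at a branch point $z_i\notin D$.

A point of $\Sigma$ at which $z-z_i=w^e$ contributes the sections $w^{a-1}\sqrt{dw/dz}$, $a=1,\dots,e$, to a local basis of $E^*$. Hence $\Psi=H\Psi_0$, where $H$ is holomorphic and invertible in $z$ and the parameters, and $\Psi_0$ is block-diagonal. Its blocks have the entries $w_l^{a-(e+1)/2}$, where $w_1,\dots,w_e$ are the values of $w$ on the sheets. The inverse blocks have the entries $e^{-1}w_l^{(e+1)/2-a}$. Therefore
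\[
(\Psi_0^{-1}\delta\Psi_0)_{ll}=\frac1e\sum_{a=1}^e\Bigl(a-\frac{e+1}2\Bigr)\,\delta\log w_l=0 .
\]
It follows that $\tr(Y\Psi^{-1}\delta\Psi)=\tr(A\,\delta H\,H^{-1})$, which is holomorphic at $z_i$.
\end{proof}

Let $X=\PP^1$ and $\Theta(q)\ne0$, and let $S_q$ be the Szeg\H{o} kernel \cite{Fay}. Then $\deg E=0$, and the holomorphic sections
\[
\psi_a(x)=S_q\bigl(x,z_0^{(a)}\bigr)\frac{z(x)-z_0}{\sqrt{dz(x)}\sqrt{dz_0}}
\]
are independent at the unbranched point $z_0$, so they form a global basis of $E^*$. The resulting $\Psi$ is the matrix of \cite{Ko,BE} used in \cite{BKS}. For simple unramified poles Theorem~\ref{szego} becomes \eqref{old}.

\section{Potential for the vector of Riemann constants}

Let $\pi\colon\Sigma\to X$ and $v=y\,dz$ be as in Theorem~\ref{szego}, and assume that $y$ generically separates the sheets. Then $\Sigma$ is the normalization of the spectral curve
\[
f(y,z)=\prod_{k=1}^n\bigl(y-y(z^{(k)})\bigr)=0 .
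\]
We keep the polar parts of $v$ fixed. We also assume that the branch points, and the singular points $(y_i,z_i)$ over $X\setminus D$, move holomorphically with constant indices and constant delta-invariants $\Delta_i$. This holds on a dense open subset of any family. By Lemma~\ref{var}, $\delta v$ is holomorphic, so
\begin{equation}\label{dvhol}
\delta v=\sum_{\alpha=1}^gv_\alpha\,\delta I_\alpha ,
\end{equation}
where $v_\alpha$ are the normalized holomorphic differentials.

Let $x\in\Sigma$ have a fixed projection outside $D$. We use the convention in which the Abel image of a canonical divisor, with base point $x$, equals $-2K^x$ modulo periods. Fix a non-zero meromorphic $n$-differential $h(z)(dz)^n$ on $X$. Then
\[
\varpi=\frac{h(z)\,dz}{f_y(y,z)}
\]
is a meromorphic differential on $\Sigma$, independent of the coordinate $z$. Choose an integer 1-chain $\Gamma$, varying continuously with the parameters, such that
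\[
\partial\Gamma=(\varpi)-(2g-2)x,\qquad\int_\Gamma v_\alpha=-2K^x_\alpha .
\]
The second condition is achieved by adding a cycle. The chain avoids the poles of $v$, except possibly at its endpoints. At such an endpoint $p$ we define $\int_\Gamma v$ by taking the constant term of the expansion in $w_p$ and $\log w_p$.

\begin{Theorem}\label{riemann}
The function $F^x=-\frac12\int_\Gamma v$ satisfies
\[
\delta F^x=\sum_{\alpha=1}^gK^x_\alpha\,\delta I_\alpha+\sum_i\Delta_i\,y_i\,\delta z_i .
\]
Consequently \eqref{obstr} holds. If the spectral curve is smooth over $X\setminus D$, then $F^x$ is a potential for $K^x$.
\end{Theorem}

\begin{proof}
The differential $dz/f_y$ has neither zeros nor poles at smooth points of the curve $f=0$. Over a singular point its divisor is minus the conductor, of degree $-2\Delta_i$ \cite[Chapter~IV]{Se}. Thus $\partial\Gamma$ is the sum of a divisor with fixed projection to $X$ and of divisors of degree $-2\Delta_i$ over the points $(y_i,z_i)$.

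When we differentiate $\int_\Gamma v$, an endpoint $p$ of multiplicity $c$ gives the boundary term $c\,y(p)\,\delta z(p)$. By \eqref{chain}, applied to a local primitive of $v$, this is also true at a ramification point. Endpoints at poles give no boundary term, since the poles and polar parts are fixed. Using \eqref{dvhol}, we get
\[
\delta\int_\Gamma v=\int_\Gamma\delta v-2\sum_i\Delta_i\,y_i\,\delta z_i=-2\sum_\alpha K^x_\alpha\,\delta I_\alpha-2\sum_i\Delta_i\,y_i\,\delta z_i .
\]
Applying $\delta$ once more gives \eqref{obstr}.
\end{proof}

\begin{Corollary}\label{rational}
Let $X=\PP^1$, and let the spectral curve be smooth in the total space of $K_X(D)$, as in \cite{BKS}. There is an integer cycle $\gamma$ such that
\[
K^x_\alpha=-\frac{g-1}n\sum_{k=1}^n\int_x^{x^{(k)}}v_\alpha+\frac12\oint_\gamma v_\alpha ,
\]
and the function \eqref{pot} satisfies $\partial F^x/\partial I_\alpha=K^x_\alpha$.
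\end{Corollary}

\begin{proof}
Choose $z$ so that all $t_j$ and $z(x)$ are finite. By the Riemann--Hurwitz formula, $c=(2g-2)/n$ equals $(n-1)\deg D-2n$. Put $\Pi=\prod_j(z-t_j)^{d_j}$ and $h=(z-z(x))^c\,\Pi^{1-n}$. Then $h(dz)^n$ has neither a zero nor a pole at infinity. The curve is smooth in the coordinates $(\Pi y,z)$, so $dz/(\Pi^{n-1}f_y)$ has neither zeros nor poles at finite $z$. Hence $(\varpi)=c\sum_kx^{(k)}$, and $\Gamma$ is $c$ times a sum of paths from $x$ to $x^{(k)}$, minus a cycle $\gamma$. Theorem~\ref{riemann} gives the assertion for generic curves, and continuity gives it for all smooth ones.
\end{proof}

The symmetry of $\partial K^x_\alpha/\partial I_\beta$ found in \cite[Corollary~6.2]{BKS} is thus a consequence of adjunction: a smooth spectral curve has a canonical divisor whose projection does not move. It does not extend to normalizations of singular curves.

\begin{Proposition}
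For $X=\PP^1$, $n=3$ and four simple poles with fixed residues, there is a family of irreducible spectral curves with one node on which $I_1,I_2,I_3$ are local coordinates and $K^x$ is not a gradient.
\end{Proposition}

\begin{proof}
Put $\mu=\Pi y$. The curves are $\mu^3+c_2(z)\mu+c_3(z)=0$ with $\deg c_2\le4$ and $\deg c_3\le6$; their arithmetic genus is $4$. Fix the values $c_2(t_j)$, $c_3(t_j)$ so that the cubic has distinct roots at each $t_j$. A point $(\mu_*,z_*)$ with $\mu_*\ne0$ and $z_*\notin D$ is a singular point of the curve exactly when
\[
c_2(z_*)=-3\mu_*^2,\qquad c_3(z_*)=2\mu_*^3,\qquad c_3'(z_*)=-\mu_*c_2'(z_*).
\]
These equations determine $c_2$, and they determine $c_3$ up to a term $\lambda\,\Pi(z)(z-z_*)^2$.

The other base points of this pencil are $(-2\mu_*,z_*)$ and the points over $D$, and they are smooth. By Bertini's theorem, for generic $\lambda$ the point $(\mu_*,z_*)$ is the only singularity. It is a node, because the Hessian determinant there is a non-constant function of $\lambda$. The curve is irreducible, since a linear and a quadratic factor would have intersection number $4$.

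We obtain a three-dimensional family of distinct curves of geometric genus $3$, with parameters $(\mu_*,z_*,\lambda)$. By \eqref{dvhol}, the $I_\alpha$ are local coordinates at its generic point. The right-hand side of \eqref{obstr} equals $\delta\mu_*\wedge\delta z_*/\Pi(z_*)\ne0$.
\end{proof}

\section{Darboux coordinates and reduction on singular strata}

We return to an arbitrary group $G$ and determine when the variables of Theorem~\ref{main} are independent.

Let $\xi$ be a $W$-equivariant $\ft$-valued function or differential on the preimage of an open subset of $X$ without special points. By equivariance, $\xi(x)$ lies in the center of the Levi subalgebra $\fl$ which centralizes $v(x)$. Hence there is a well-defined section $\hat\xi$ of $\ad P$ (or of $\ad P\otimes K_X$) which equals $\xi(x)$ in every frame where the semisimple part of $\Phi$ equals $v(x)$. It commutes with $\Phi$.

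Take for $\xi$ a polynomial in $\zeta_0^{-1}$ near one point $x_0$ over $t_0$, with coefficients in the center of $\fl$, and extend it equivariantly to the other sheets. The \emph{twist} by $\xi$ is the framed Higgs field obtained by replacing the transition function $G_0$ with $\exp(\hat\xi^{\,s})G_0$. It has the same $A$, $G_1,\dots,G_m$ and $\Phi^{s_0}$, and so the same pair $(C,v)$.

\begin{Lemma}\label{twist}
The twist by $\xi$ adds $\res_{x_0}\la\eta,\xi\ra$ to $\phi(\eta)$. Every linear functional on $V$ has this form for some $\xi$.
\end{Lemma}

\begin{proof}
The automorphism $\exp\hat\xi$ preserves $P_Q$ and acts on $\Lcal$ by $e^\xi$. The twist therefore replaces $\psi$ by $\psi e^\Xi$, where $\Xi$ is an abelian integral of the second kind with the same polar parts as $\xi$ and zero $a$-periods. Thus $q_\alpha$ increases by $c_\alpha=-\frac1{2\pi i}\oint_{b_\alpha}d\Xi$, and $\rho_p$ decreases by $\Xi$. Lemma~\ref{sum}, applied to $\la\eta,\Xi\ra$, gives
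\[
\sum_\alpha\Bigl\la\oint_{a_\alpha}\eta,\,c_\alpha\Bigr\ra-\sum_{p\in\pi^{-1}(D)}\res_p\la\eta,\Xi\ra=\sum_{p\in\pi^{-1}(t_0)}\res_p\la\eta,\xi\ra=N\res_{x_0}\la\eta,\xi\ra .
\]
This proves the first assertion. The form $\la\,,\ra$ is non-degenerate on the center of $\fl$. So if the last residue vanishes for all $\xi$, then $\eta$ vanishes near $x_0$, and hence everywhere by equivariance.
\end{proof}

We call a family \emph{closed under twists} if the twists of each generic member by $\epsilon\xi$, for any $\xi$ and small $\epsilon$, are realized along a holomorphic curve in $M$ through this member. On $\Acal$ the framings are compared modulo $\zeta_j^{d_j}$. Twists preserve the polar parts and the invariant polynomials of $\Phi$. Hence $\Acal^{\rm reg}$ is closed under twists. So is the smooth locus of every irreducible component of the preimage in $\Acal$ of a subvariety of the Hitchin base.

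\begin{Theorem}\label{strata}
Let a family with diagonalizing framings be closed under twists, and let the pairs $(C,v)$ in it depend on $k$ moduli. Near a generic point, after renumbering, $J_1,\dots,J_k$ are coordinates on the space of these pairs, and
\[
\omega=\sum_{a=1}^k\delta J_a\wedge\delta\tilde\phi_a,\qquad\tilde\phi_a=\phi\Bigl(\frac{\partial v}{\partial J_a}\Bigr).
\]
The form $\omega$ has rank $2k$, so $(J_a,\tilde\phi_a)$ are Darboux coordinates on the local quotient by its kernel. If $\omega$ is non-degenerate, then $k=r$.
\end{Theorem}

\begin{proof}
By \eqref{dv}, a tangent vector annihilates all the $J_a$ exactly when it annihilates $v$. So near a generic point $k$ of the actions are independent, and the others are functions of these. By \eqref{dv} again,
\[
\tilde\phi_a=\phi_a+\sum_{b>k}\phi_b\frac{\partial J_b}{\partial J_a},\qquad\sum_{b=1}^r\phi_b\,\delta J_b=\sum_{a=1}^k\tilde\phi_a\,\delta J_a .
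\]
Differentiating the second relation and using Theorem~\ref{main}, we get the formula for $\omega$. By Lemma~\ref{twist}, the functions $J_1,\dots,J_k,\phi_1,\dots,\phi_r$ have independent differentials. Hence so do the $2k$ functions $J_a,\tilde\phi_a$. If $\omega$ is non-degenerate, then $2k=\dim M\ge k+r$, and so $k=r$.
\end{proof}

Recall that $\Phi$ is regular (its centralizer has dimension $\dim\ft$) at a simple zero of its discriminant. Indeed, the centralizer of the semisimple part then has semisimple rank one, and the nilpotent part is non-zero, since the determinant on $\mathfrak{sl}(2)$ vanishes to second order at the origin.

\begin{Corollary}\label{darboux}
The functions $(J_a,\phi_a)_{a=1}^r$ are local Darboux coordinates on a dense open subset of $\Acal^{\rm reg}$. This subset contains every point at which the discriminant of $\Phi$ has only simple zeros.
\end{Corollary}

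\begin{proof}
The first assertion follows from Lemma~\ref{nondeg} and Theorem~\ref{strata}. In particular, the dimension is $2r$.

Near a point with simple zeros nothing has to be removed in Section~\ref{DST}. The special points move holomorphically and do not collide. The field $\Phi$ is everywhere regular, so we may take $Q=B$: a regular element of $\fg$ lies in a unique Borel subalgebra in which its image in $\ft$ is a prescribed conjugate of its semisimple part, and this subalgebra depends holomorphically on the pair \cite{DG}. The Bruhat cells in \eqref{sigma} are constant, because a regular element of $\ft$ lies in only finitely many Borel subalgebras. Thus the non-degenerate form $\omega$ equals $\sum_a\delta J_a\wedge\delta\phi_a$ at the given point, and the $2r$ functions are coordinates there.
\end{proof}

The leading coefficients need not be regular for all $2r$ variables to be independent.

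\begin{Proposition}\label{anytype}
Let $(P,\Phi)$ be a Higgs field with poles of arbitrary formal type, whose discriminant has only simple zeros in $X\setminus D$. After increasing the multiplicities of $D$, it can be included in a $2r$-dimensional family with diagonalizing framings, on a dense open subset of which $(J_a,\phi_a)_{a=1}^r$ are local Darboux coordinates.
\end{Proposition}

\begin{proof}
We first deform $(C,v)$. Let the zeros $z_1,\dots,z_b$ of the discriminant move freely, keeping the monodromy of the covering. The pairs $(C',v')$, with $v'$ in the corresponding space $V$, form a manifold of dimension $b+r$. At a point over $z_i$ we have $z-z_i=w^2$, and $w\mapsto-w$ acts by a reflection. By equivariance, the value of $v'/dw$ at $w=0$ lies on the coroot line. So regularity of $v'/dz$ over $z_i$ is one equation. These $b$ equations define an analytic space $S$ of dimension at least $r$ at $(C,v)$.

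For a Zariski tangent vector to $S$ at $(C,v)$, formula \eqref{chain} shows that $\delta v\in V$. If all $\delta J_a$ vanish, then $\delta v=0$. Then \eqref{chain} gives $\delta z_i\,dy=0$ at $w=0$, where $dy\neq0$ because the zero is simple. So all $\delta z_i$ vanish and the tangent vector is zero. Hence $S$ is smooth at $(C,v)$, with coordinates $J_1,\dots,J_r$.

Next we deform the Higgs field. Let $O_i$ be small discs around the $z_i$. Outside them $C'=C$, and we put $\Phi'=\widehat{v'}$, the hat being taken with respect to $\Phi$. Since the field of convergent Puiseux series is algebraically closed, there are framings with $\Phi^{s_j}=v$ on one sheet. In these framings $\Phi'$ equals $v'$, so they remain diagonalizing, and the pole orders of $\Phi'$ are bounded.

The map $\fg\to\ft/W$ is a submersion at regular elements \cite{Kos}. So near the closure of $O_i$ the field $\Phi$ has a holomorphic deformation $\Phi_i'$ with the same invariant polynomials as $v'$. Near $\partial O_i$ the centralizers of $\Phi$ and $\Phi_i'$ are Cartan subalgebras. They are conjugate by a holomorphic gauge transformation close to $1$, obtained by parallel transport along rays in the coordinates $J_a$ for the invariant connection on $G\to G/N_G(T)$. This transformation carries $\widehat{v'}$ to $\Phi_i'$, and we use it to glue the bundle. We obtain a family of Higgs fields over $S$.

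Finally, choose $\xi_1,\dots,\xi_r$ giving a basis of $V^*$ in Lemma~\ref{twist}, and twist by $\sum_a\epsilon_a\xi_a$. The Jacobian of $(J,\phi)$ with respect to $(J,\epsilon)$ is block-triangular and invertible. Theorem~\ref{main} completes the proof.
\end{proof}

\begin{Remark}\label{history}
We close by comparing these results with earlier work other than \cite{BKS}.

For smooth spectral curves, the symplectic form on the leaves is well understood. See \cite{AHH,BBT} for rational matrices, \cite{Kr} for vector bundles in higher genus, and \cite{HM,HK} for reductive groups. Spaces of diagonally framed Higgs fields with simple poles were introduced in \cite{BLP0,BLP}. Lee and Lee \cite{LL} proved that for ${\rm SL}(n)$, over smooth cameral curves unramified at the poles, they are integrable systems with semi-abelian fibers. Integrable subsystems over nodal spectral curves were found by Hitchin \cite{Hi2,Hi3}; see also \cite{Iz}. Theorem~\ref{main} differs from these results in that it computes the 1-form itself, with varying polar parts and with no assumption on the spectral curve or the type of the poles. Like \eqref{old}, it is local in the parameters, and it keeps the base curve and the positions of the poles fixed.

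Several ingredients of the proofs are borrowed. The evaluation of symplectic forms by residues on the spectral curve, and the use of periods as moduli, follow Krichever and Phong \cite{KP}. Borel reductions on cameral curves are the basis of abelianization \cite{Fa,Sc,DG}. The use of a reduction of the structure group to eliminate a nilpotent field from the Liouville form comes from the proofs that the global nilpotent cone is isotropic \cite{La,Fa,Gi}; that statement follows from the case $D=0$, $v=0$ of Theorem~\ref{main}. The spin normalization in Theorem~\ref{szego} is that of \cite{Ko,BE,BKS}.
\end{Remark}

\end{document}
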